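\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\hY}{\hat{\mathbf{Y}}}
\newcommand{\hP}{\hat{P}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bXi}{\boldsymbol{\Xi}}
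\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\begin{document}

\title{Cutoff and a Dimension-Free Spectral Gap\\ for Reflected Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider reflected Brownian motion (RBM) in the $d$-dimensional orthant with uniformly contractive routing, uniformly stable drift and uniformly elliptic covariance. We prove that the stationary distribution satisfies a Poincar\'e inequality, and that the process has an $L^2$ spectral gap, with explicit constants that do not depend on $d$. We then prove that the convergence in total variation has a cutoff. If the drift is bounded, then from every initial state $\y$ the distance to stationarity stays near one until a time of order $\log d+\|\y\|_\infty$, and falls to near zero within a window of order at most $\sqrt{1+\|\y\|_\infty}$. We do not assume reversibility, product form, weak interaction or monotonicity. In particular, the routing matrix may have entries of both signs.
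\end{abstract}

\section{Introduction}

Reflected Brownian motion (RBM) in the orthant, constructed by Harrison and Reiman \cite{HR}, is the heavy traffic limit of open queueing networks \cite{Reiman,HW}. Its stationary distribution is rarely explicit and is usually estimated by simulation. One therefore wants to know how the initial transient of an RBM with $d$ stations dies out when $d$ is large.

In this paper we answer this question in two ways, under uniformity conditions on the parameters. First, the relaxation time in the spectral sense does not grow with $d$ at all. The stationary distribution satisfies a Poincar\'e inequality, and the process has an $L^2$ spectral gap, with dimension-free constants (Theorem \ref{thm:gap}). Second, the transient ends abruptly. Started from a bounded state, the network is almost singular with respect to its stationary distribution until a time of order $\log d$, and it is almost exactly stationary $O(1)$ time units later (Theorem \ref{thm:cutoff}). This behavior is known as cutoff. We prove it for every network in the class and every initial state.

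Geometric ergodicity of RBM, with implicit constants, was proved in \cite{BL}. The dependence on $d$ was first studied by Blanchet and Chen \cite{BC}, who introduced the uniformity conditions and obtained a Wasserstein relaxation time $O(d^4(\log d)^3)$. Banerjee and Budhiraja \cite{BB} reduced this to $O((\log d)^2)$, with an exponential rate of order $1/\log d$. Banerjee and Brown \cite{BBr} found dimension-free rates, slower than exponential, for local statistics under structural conditions on the routing; see also the survey \cite{BBsurvey}. These quantitative results use the monotonicity of the Skorokhod map for nonnegative routing matrices, and they concern Wasserstein distances. Poincar\'e inequalities were used in \cite{IPS} for reversible rank-based models, whose stationary laws are explicit products. As far as we know, no spectral gap in $L^2$ has been published for general non-reversible RBM even in a fixed dimension, and cutoff has not been established for these networks. Our covariance assumption is stronger than that of \cite{BC}, and an example shows that some strengthening is necessary. Our routing assumption is weaker.

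Our work also draws on recent progress on cutoff. Salez \cite{Salez} treated non-negatively curved diffusions. Pedrotti and Salez gave a transport proof \cite{PS1}, extended by Pedrotti \cite{Ped}, and showed in \cite{PS2} that a Poincar\'e inequality holding uniformly along the evolution bounds the mixing window of a general Markov process. Our passage from Theorem \ref{thm:gap} to Theorem \ref{thm:cutoff} follows these ideas. The main difficulty is to prove the Poincar\'e inequality. The stationary law is unknown, the drift has no convexity, and oblique reflection can expand Euclidean distances. Existing methods for non-equilibrium steady states, such as \cite{MW}, use a drift that is contractive at infinity. Our main new tool is a dimension-free Hardy inequality for a single face of the orthant (Lemma \ref{lem:hardy}), which needs neither the stationary density nor the time-reversed process.

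The results bear directly on Monte Carlo methods for RBM, such as those of \cite{BCGS}. From a bounded state, a burn-in of order $\log d$ is necessary and sufficient in total variation. After it, one trajectory whose length does not depend on $d$ estimates the stationary mean of any $1$-Lipschitz performance measure, such as the maximum workload, to a given accuracy (Corollary \ref{cor:mc}).

Section \ref{sec:main} contains the assumptions, the results and an outline of the proof. Sections \ref{sec:step1} to \ref{sec:step4} carry out its four steps, and Section \ref{sec:conc} discusses what remains open.

\section{Notation, Assumptions and Main Results}\label{sec:main}

\subsection{Notation}

Vectors are columns and are written in boldface; $\one$ is the vector of ones and $\mathbf e_i$ is the $i$-th unit vector. Inequalities, absolute values, and positive and negative parts of vectors and matrices are taken entry by entry. We write $\|\cdot\|$ for the Euclidean norm and its operator norm, and $\|\cdot\|_\infty$ for the largest absolute entry of a vector. Lipschitz constants refer to $\|\cdot\|$. For a path $\bpsi$, the vector $\bpsi^*(t)$ has entries $\sup_{s\le t}|\psi_i(s)|$.

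We abbreviate $\int f\,d\nu$ to $\nu f$. The class of bounded $C^1$ functions on $\R^d$ with bounded gradient is denoted by $\mathcal C$. The letters $c$ and $C$ stand for positive constants which may change from line to line and depend only on the constants in the assumptions in force. They never depend on $d$ or on the initial state.

\subsection{Motivation, Definition of RBM, and Assumptions}

Let $Q$ be a real $d\times d$ matrix, and put $R=I-Q^T$ and $U=|Q|$. In a single-class network, $Q_{ij}\geq0$ is the fraction of the output of station $i$ that is sent to station $j$. Multiclass networks, for example the feedforward networks of \cite{Peterson}, also lead to matrices with negative entries, and we allow these.

\medskip
\textbf{Skorokhod Problem:} \textit{Given a right-continuous path $\bpsi$ with left limits and $\bpsi(0)\ge0$, find $(\bY,\bL)$ such that $\bY=\bpsi+R\bL\ge0$, $\bL(0)=0$, each $L_i$ is non-decreasing, and $\int Y_i\,dL_i=0$.}
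\medskip

Let $\bB$ be a standard Brownian motion in $\R^d$ with filtration $(\mathcal F_t)$, and let $\bX(t)=\bmu t+\Sigma^{1/2}\bB(t)$. The RBM $\bY(\cdot;\y)$ started at $\y\in\R^d_+$ is the solution for the input $\bpsi=\y+\bX$. We denote its semigroup by $P_t$ and the law of $\bY(t;\y)$ by $\nu_t$, leaving $\y$ implicit.

\medskip
\textbf{Assumptions:} The constants $\kappa_0,b_0\ge1$, $\beta_0\in(0,1)$ and $\delta_0>0$ below do not depend on $d$.

\textbf{A1) Uniform contraction:} For all $n\ge0$,
\[
\|\one^TU^n\|_\infty\le\kappa_0(1-\beta_0)^n\qquad\text{and}\qquad\|U^n\one\|_\infty\le\kappa_0 .
\]

\textbf{A2) Uniform stability:} $\boldsymbol\gamma:=-R^{-1}\bmu\ge\delta_0\one$.

\textbf{A3) Uniform ellipticity:} The eigenvalues of $\Sigma$ lie in $[b_0^{-1},b_0]$.

\medskip
One more assumption is used, only for the lower bound on the mixing time.

\textbf{A4) Bounded drift:} $\|\bmu\|_\infty\le b_1$, with $b_1$ independent of $d$.

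\medskip
Set $A=\sum_{n\ge0}(U^T)^n$ and $a=4\kappa_0/\beta_0$. The squared operator norm of a matrix is at most the product of its largest absolute row sum and its largest absolute column sum. Hence A1) gives
\begin{equation}\label{eq:A}
\sum_{p\ge n}\|U^p\|\le\frac a2(1-\beta_0)^{n/2},\qquad \|A\|\le\frac a2,\qquad 2A\one\le a\one,\qquad |R^{-1}|\le A .
\end{equation}
The Skorokhod problem is equivalent to the fixed point equation
\[
L_i(t)=\sup_{s\le t}\big((Q^T\bL(s))_i-\psi_i(s)\big)^+,\qquad 1\le i\le d,
\]
which has a unique solution because $U$ has spectral radius less than one \cite{HR,DI}. For two inputs $\bpsi$ and $\bpsi'$, this equation gives $(\bL-\bL')^*\le A(\bpsi-\bpsi')^*$. It also gives $\bL\le A(\bpsi^-)^*$. Since $(I+U^T)A=2A-I$, it follows that
\begin{equation}\label{eq:lip}
(\bY-\bY')^*\le2A(\bpsi-\bpsi')^*,\qquad |\bY-\bpsi|\le(2A-I)(\bpsi^-)^* .
\end{equation}

We now comment on the assumptions. For substochastic $Q\ge0$, A1) and A2) are those of \cite{BC}. Assumption A3) replaces the bounds on the diagonal of $\Sigma$ imposed there. Diagonal bounds are not enough for our results. Indeed, take $Q=0$, $\bmu=-\one$, $\Sigma=\one\one^T$ and $\y=0$. All coordinates then coincide, so the distance to stationarity does not depend on $d$ and there is no cutoff. Moreover, the $1$-Lipschitz function $d^{-1/2}\sum_ix_i$ has stationary variance $d/4$.

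On the other hand, A3) is natural for generalized Jackson networks. There $\Sigma$ is the sum of a diagonal arrival term, a routing covariance and a service term $R\,\mathrm{diag}(\mathbf s)R^T$ \cite{Reiman}. If the rates and variances are bounded and the $s_j$ are bounded away from zero, then A3) follows from \eqref{eq:A}. Finally, any single RBM for which $|Q|$ has spectral radius less than one, $R^{-1}\bmu<0$ and $\Sigma$ is nonsingular satisfies A1) to A4) with some constants.

\subsection{The Main Results: Statement}

The following quantities appear in our bounds:
\begin{equation}\label{eq:const}
\eta=\frac{\delta_0}{a},\qquad t_\y=\frac{4\|\y\|_\infty}{\eta},\qquad T_0=\frac{128\,a^4b_0^3}{\eta^2},\qquad T=4k_0n_0T_0 .
\end{equation}
Here $n_0$ is the smallest integer with $2a(1-\beta_0)^{n_0/2}\le1$, and $k_0=\lceil\log_2(n_0a^2)\rceil$. None of them depends on $d$.

\begin{theorem}\label{thm:gap}
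Under A1) to A3), the RBM has a unique stationary distribution $\pi$, and the following hold.
\begin{enumerate}
\item[(i)] For all $f\in\mathcal C$, $\y\in\R^d_+$ and $t\ge0$,
\[
\Var_\pi f\le a^6b_0T\int\|\nabla f\|^2d\pi,\qquad
\Var_{\nu_t}f\le a^6b_0\,(T+t\wedge t_\y)\int\|\nabla f\|^2d\nu_t .
\]
\item[(ii)] With $\lambda=(2a^8b_0^2T)^{-1}$, for all $f\in L^2(\pi)$ and $t\ge0$,
\[
\|P_tf-\pi f\|_{L^2(\pi)}\le e^{-\lambda t}\|f-\pi f\|_{L^2(\pi)} .
\]
\end{enumerate}
\end{theorem}

To state the second result, define the total variation and Wasserstein distances
\[
d_{TV}(t;\y)=\sup_{E\text{ Borel}}|\nu_t(E)-\pi(E)|,\qquad d_W(t;\y)=\sup_{f\ 1\text{-Lipschitz}}|\nu_tf-\pi f| .
\]
The first is non-increasing in $t$. Put
\[
\tmix(\y,\varepsilon)=\inf\{t\geq0:d_{TV}(t;\y)\le\varepsilon\},\qquad \tmix(\y)=\tmix(\y,1/2),\qquad w=\sqrt{1+\|\y\|_\infty}.
\]

\begin{theorem}\label{thm:cutoff}
Under A1) to A3), the following hold for all $d\ge1$ and $\y\in\R^d_+$.
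\begin{enumerate}
\item[(i)] For every $\varepsilon\in(0,1/2)$,
\[
\tmix(\y,\varepsilon)-\tmix(\y,1-\varepsilon)\le Cw\log(1/\varepsilon).
\]
\item[(ii)] The time $t_W(\y)=\inf\{t\geq0:d_W(t;\y)\le w\}$ satisfies $|\tmix(\y)-t_W(\y)|\le Cw$.
\item[(iii)] $\tmix(\y)\le C(1+\log d+\|\y\|_\infty)$. If A4) also holds, then $\tmix(\y)\ge c(\log d+\|\y\|_\infty)-1$.
\end{enumerate}
Consequently, cutoff occurs along every sequence of RBMs satisfying A1) to A4) and every sequence of initial states with $d+\|\y\|_\infty\to\infty$. That is, $\tmix(\y,\varepsilon)/\tmix(\y)\to1$ for each $\varepsilon\in(0,1)$.
\end{theorem}

\begin{corollary}\label{cor:mc}
Assume A1) to A3). Let $f$ be $1$-Lipschitz, $\varepsilon\in(0,1/2)$ and $t\ge\tmix(\y)+Cw\log(1/\varepsilon)$. Then, for all $h,r>0$,
\[
\Prob\left(\left|\frac1h\int_t^{t+h}f(\bY(s;\y))\,ds-\pi f\right|>r\right)\le\varepsilon+\frac{C}{hr^2}.
\]
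\end{corollary}

\textbf{Remark:} For bounded initial states the window is $O(1)$. Part (ii) of Theorem \ref{thm:cutoff} then says that the whole network becomes stationary as soon as all $1$-Lipschitz performance measures have bias $O(1)$. The order $w$ cannot be improved in general. For $d=1$, $\mu=-1$ and $\Sigma=1$, the central limit theorem for the hitting time of zero gives $d_{TV}(y+x\sqrt y;y)\to\Prob(N(0,1)>x)$ as $y\to\infty$. The bound $1/\lambda$ is $\delta_0^{-2}$ times a factor of polynomial growth in $\kappa_0$, $1/\beta_0$ and $b_0$. The heavy traffic order $\delta_0^{-2}$ is already attained for $d=1$.

\subsection{The Main Results: Strategy of the Proof}\label{sec:strategy}

\textbf{Step 0:} We work mostly with a time-discretized RBM, which avoids regularity questions at the corners of the orthant. For $\z\in\R^d$, let $\mathbf l(\z)$ be the unique solution of $\mathbf l=(Q^T\mathbf l-\z)^+$, and put $\Pi(\z)=\z+R\,\mathbf l(\z)$. Both maps are Lipschitz and nonnegative, and $\Pi_i(\z)l_i(\z)=0$. Fix $\Delta\in(0,T_0]$ and let $\T=\{0,\Delta,2\Delta,\dots\}$. Define the Markov chain
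\[
\hY(0;\y)=\y,\qquad \hY(t;\y)=\Pi\big(\hY(t-\Delta;\y)+\bxi(t)\big),\qquad \bxi(t)=\bX(t)-\bX(t-\Delta),
\]
and denote its semigroup by $\hP_t$, $t\in\T$. We write $\hY(t)$ for $\hY(t;\y)$.

This chain solves the Skorokhod problem for the input $\y+\bX(\Delta\lfloor\cdot/\Delta\rfloor)$. By \eqref{eq:lip}, $\hY(t)\to\bY(t;\y)$ almost surely when $\Delta=t/n$ and $n\to\infty$. If $\varphi$ is bounded and measurable and $t>0$, then $\hP_t\varphi$ is a Gaussian convolution of a bounded function, so we may regard it as an element of $\mathcal C$. All our estimates will be uniform in $\Delta$.

\textbf{Step 1:} We describe how a perturbation of the initial state travels through the network. It waits at a station until that station is empty, and then moves on with weights bounded by $U$. Thus a perturbation that survives for a long time either makes many moves, which is costly by A1), or waits for a long time at one station. We also show that the semigroup is smoothing, uniformly in $d$.

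\textbf{Step 2:} We prove that gradients decay exponentially in $L^2$. A union bound over the stations would lose a factor $\log d$ in the rate, since at any time some station may be in a busy period of that length. We proceed differently.

\textbf{Step 2.1 (robust recurrence):} Each station keeps returning to zero when the drift is changed by any small, possibly random, amount.

\textbf{Step 2.2 (a Hardy inequality):} Reweight the law of the path by $G(\hY(t))^2$. If $\nabla G$ is small relative to $G$, then the resulting change of drift is, with high probability, small \emph{at all earlier times}. By Step 2.1, the weight $G^2$ cannot concentrate on paths for which a given station has long been busy.

\textbf{Step 2.3 (killing on one face):} Step 2.2 and smoothing show that the chain killed when station $i$ empties is a strict contraction in $L^2$. The operator which describes waiting is diagonal in $i$. Its norm is therefore a maximum over the stations rather than a sum, and $d$ does not appear.

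\textbf{Step 3:} A martingale decomposition of the variance turns gradient decay into Theorem \ref{thm:gap}.

\textbf{Step 4:} Two concentrated laws that overlap must be close in $d_W$. Smoothing and the spectral gap then make them close in total variation a short time later. This gives Theorem \ref{thm:cutoff}.

\section{Step 1: Dependence on the Initial State}\label{sec:step1}

For $\x\in\R^d_+$, let $D(\x)$ be the diagonal matrix with entries $1(x_i>0)$, and define
\[
\Lambda(\x)=\sum_{n\ge0}\big((I-D(\x))U\big)^nD(\x).
\]
For substochastic $Q\ge0$ these are the hitting matrices of \cite{BC}, and their products describe the random walk in a random environment of \cite{BBr}.

\begin{lemma}\label{lem:routes}
\begin{enumerate}
\item[(i)] Outside a finite union of hyperplanes, $\Pi$ is locally linear, and its Jacobian matrix satisfies $|J(\z)^T|\le\Lambda(\Pi(\z))$.
\item[(ii)] For any $\x_1,\dots,\x_k\in\R^d_+$ we have $\Lambda(\x_1)\cdots\Lambda(\x_k)\le A^T$. In particular, this product has norm at most $a/2$.
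\item[(iii)] Cut the list $\x_1,\dots,\x_k$ into $n$ consecutive blocks. Let $\Lambda_m$ and $D_m$ be the ordered products of $\Lambda(\cdot)$ and of $D(\cdot)$ over the $m$-th block. Then
\[
\Lambda_1\cdots\Lambda_n\le\sum_{p\ge n}U^p+\sum_{m=1}^n\Lambda_1\cdots\Lambda_{m-1}D_m\Lambda_{m+1}\cdots\Lambda_n .
\]
\end{enumerate}
\end{lemma}

The next lemma provides the smoothing. Its second inequality is a Harnack inequality in the sense of Wang \cite{Wang}. The proof adapts the method of coupling by change of measure \cite{ATW,AC}.

\begin{lemma}\label{lem:harnack}
Let $t\in\T$ be positive, $\x,\x'\in\R^d_+$ and $\rho=a\sqrt{b_0/t}\,\|\x-\x'\|$. For bounded measurable $\varphi$,
\begin{equation}\label{eq:smooth}
|\hP_t\varphi(\x')-\hP_t\varphi(\x)|^2\le(e^{\rho^2}-1)\big(\hP_t(\varphi^2)-(\hP_t\varphi)^2\big)(\x).
\end{equation}
If $0\le\varphi\le1$ and $q>1$, then
\begin{equation}\label{eq:harnack}
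\hP_t\varphi(\x')\le\big(\hP_t\varphi(\x)\big)^{1-1/q}e^{(q-1)\rho^2/2}.
\end{equation}
Both inequalities also hold for $P_t$, for every $t>0$.
\end{lemma}

Letting $\x'\to\x$ in \eqref{eq:smooth} gives
\begin{equation}\label{eq:reverse}
\|\nabla\hP_t\varphi\|^2\le\frac{a^2b_0}{t}\big(\hP_t(\varphi^2)-(\hP_t\varphi)^2\big)
\end{equation}
in the open orthant, and hence on $\R^d_+$ by continuity. In the same way, $P_t\varphi$ is Lipschitz and satisfies \eqref{eq:reverse} Lebesgue-almost everywhere, with $P_t$ in place of $\hP_t$. The right side is then bounded and continuous.

\begin{proof}[Proof of Lemma \ref{lem:routes}]
If $\Pi_i(\z)=l_i(\z)=0$ for some $i$, then $\z=\Pi(\z)-R\,\mathbf l(\z)$ lies in the span of $d-1$ columns of $I$ and $R$. Away from these finitely many subspaces, the matrix $D=D(\Pi(\z))$ is locally constant, and $D\,\mathbf l=0$ and $(I-D)\Pi=0$. The last two identities give $\mathbf l=(I-D)(Q^T\mathbf l-\z)$ and $\Pi=D(\z-Q^T\mathbf l)$. Solving for $\mathbf l$, we obtain
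\[
\Pi(\z)=D\sum_{n\ge0}\big(Q^T(I-D)\big)^n\z ,
\]
which proves (i).

Next, expand the $(i,j)$ entry of $\Lambda(\x_1)\cdots\Lambda(\x_k)$. It is the sum of the weights $U_{i_0i_1}\cdots U_{i_{p-1}i_p}$ over all routes $i=i_0,\dots,i_p=j$ and all indices $0=p_0\le p_1\le\dots\le p_k=p$ with the following property: $p_l$ is the first index $q\ge p_{l-1}$ for which coordinate $i_q$ of $\x_l$ is positive. A route determines these indices, so it is counted at most once. This proves (ii).

The terms with $p_l=p_{l-1}$ for every $l$ in the $m$-th block add up to the $m$-th product in (iii). Any term that is not of this kind for some $m$ makes a move in every block, so its route has length $p\ge n$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:harnack}]
Write $t=n\Delta$, $\x_k=\x'+(k/n)(\x-\x')$ and $\mathbf W_k=\hY(k\Delta;\x_k)$. Then $\mathbf W_0=\x'$, $\mathbf W_n=\hY(t;\x)$, and
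\[
\mathbf W_{k+1}=\Pi\big(\mathbf W_k+\bzeta_k+\bxi((k+1)\Delta)\big),\qquad \bzeta_k=\hY(k\Delta;\x_{k+1})-\hY(k\Delta;\x_k).
\]
The vector $\bzeta_k$ is $\mathcal F_{k\Delta}$-measurable. By \eqref{eq:lip}, $\|\bzeta_k\|\le a\|\x-\x'\|/n$, and so $\bzeta_k^T(\Delta\Sigma)^{-1}\bzeta_k\le\rho^2/n$. Put
\[
Z=\prod_{k=0}^{n-1}\exp\Big(-\bzeta_k^T(\Delta\Sigma)^{-1}\big(\bxi((k+1)\Delta)-\Delta\bmu\big)-\tfrac12\bzeta_k^T(\Delta\Sigma)^{-1}\bzeta_k\Big).
\]
Successive conditioning gives $\E Z=1$ and $\E Z^q\le e^{q(q-1)\rho^2/2}$ for $q>1$. Under the measure $Z\,d\Prob$, the vectors $\bzeta_k+\bxi((k+1)\Delta)$ are i.i.d.\ $N(\Delta\bmu,\Delta\Sigma)$, so $(\mathbf W_k)$ is the chain started at $\x'$. Therefore
\[
\hP_t\varphi(\x')=\E\big[Z\varphi(\hY(t;\x))\big].
\]
Applying Cauchy--Schwarz to the covariance of $Z$ and $\varphi(\hY(t;\x))$ gives \eqref{eq:smooth}, and H\"older's inequality gives \eqref{eq:harnack}. For bounded continuous $\varphi$ we may let $\Delta\to0$. The measurable case follows by approximation in $L^2$ of the sum of the laws of $\bY(t;\x)$ and $\bY(t;\x')$.
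\end{proof}

\section{Step 2: Recurrence, a Hardy Inequality, and Decay of Gradients}\label{sec:step2}

Fix $\y\in\R^d_+$. For a scalar or vector function $\g$ and $s\in\T$, write $\|\g\|_{(s)}=(\E\|\g(\hY(s))\|^2)^{1/2}$. This section is devoted to the following estimate.

\begin{proposition}\label{prop:grad}
Under A1) to A3), for $f\in\mathcal C$ and $s\le t$ in $\T$,
\[
\|\nabla\hP_{t-s}f\|_{(s)}\le a^2\,2^{-(t-s\vee t_\y)^+/T}\,\|\nabla f\|_{(t)} .
\]
\end{proposition}

We state three lemmas, deduce the proposition from them, and prove the lemmas in Section \ref{sec:tech}. The first lemma is deterministic. It sharpens the fact that a Lipschitz Skorokhod map with $R^{-1}\bmu<0$ is stable \cite{BD} into a coordinatewise bound, and it takes the place of the monotone comparison used in \cite{BC,BB}. Write $\bN(s)=\bX(s)-\bmu s$. For $\ell\le t$ in $\T$, define the event
\[
\mathcal H_i(t,\ell)=\{\hat Y_i(s)>0\text{ for all }s\in\T\cap(t-\ell,t]\}.
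\]

\begin{lemma}\label{lem:det}
Let $t\in\T$. Suppose that a vector $\bXi\ge0$ satisfies $|\y+\bN(t)|\le\bXi+\eta t\one$ and
\[
|\bN(t)-\bN(s)|\le\bXi+\eta(t-s)\one\qquad\text{for all }s\in\T\cap[0,t].
\]
Then $\hY(t)\le2A\bXi$. If in addition $\mathcal H_i(t,\ell)$ occurs, then $(2A\bXi)_i\ge\delta_0\ell/2$.
\end{lemma}

We use Lemma \ref{lem:det} as follows. Suppose that $t\ge t_\y$ and that
\begin{equation}\label{eq:perturb}
\bN(s)=\tilde\bN(s)+\int_0^s\mathbf v(u)\,du,\qquad s\leq t,
\end{equation}
where, under some probability measure $\tilde\Prob$, $\tilde\bN$ is a driftless Brownian motion with covariance $\Sigma$. Put
\[
\Xi_j=\sup_{0\le s\le t}\big(|\tilde N_j(t)-\tilde N_j(s)|-\eta(t-s)/2\big).
\]
Since $\y\le(\eta t/4)\one$, the hypotheses of the lemma hold on the event that $\|\mathbf v(u)\|_\infty\le\eta/4$ for almost every $u\le t$. The maximum of a Brownian motion with negative drift is exponentially distributed, so $\tilde\Prob(\Xi_j>x)\le2e^{-\eta x/b_0}$. By \eqref{eq:A}, $(2A\bXi)_i/a$ is a combination of the $\Xi_j$ with nonnegative weights of total mass at most one. Hence, using Jensen's inequality for the second bound,
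\begin{equation}\label{eq:Xi}
\tilde\E(2A\bXi)_i\le\frac{2ab_0}{\eta},\qquad \tilde\E\exp\Big(\frac{\eta(2A\bXi)_i}{2ab_0}\Big)\le3 .
\end{equation}
Taking $\mathbf v=0$ and letting $\Delta\to0$, we obtain in particular
\begin{equation}\label{eq:moment}
\E\exp\Big(\frac{\eta Y_i(t;\y)}{2ab_0}\Big)\le3\qquad\text{for all } t\ge t_\y\text{ and all }i.
\end{equation}

The second lemma is the key to the paper. Its proof uses the drift associated with a change of measure on path space, introduced by F\"ollmer \cite{Follmer}; see \cite{Lehec,CG} for other uses of this drift in functional inequalities.

\begin{lemma}\label{lem:hardy}
Let $\ell,t\in\T$ satisfy $T_0\le\ell\le t$ and $t\ge t_\y$. For every $i$ and every $G\in\mathcal C$,
\[
\E\big[G(\hY(t))^2;\,\mathcal H_i(t,\ell)\big]\le\frac18\|G\|_{(t)}^2+\frac{16a^2b_0^2}{\eta^2}\|\nabla G\|_{(t)}^2 .
\]
\end{lemma}

The third lemma concerns the semigroup of the chain killed on the $i$-th face,
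\[
S^i_t\varphi(\x)=\E\big[\varphi(\hY(t;\x));\ \hat Y_i(s;\x)>0\text{ for all }s\in\T\cap(0,t]\big].
\]

\begin{lemma}\label{lem:killed}
Let $s,\tau\in\T$ satisfy $s\ge t_\y$ and $\tau\ge T_0$. For every $i$ and every bounded measurable $\varphi\ge0$,
\[
\|S^i_{2\tau}\varphi\|_{(s)}\le\tfrac12\|\varphi\|_{(s+2\tau)} .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:grad}]
For bounded measurable $\g:\R^d_+\to\R^d_+$ and $r\in\T$, define $K_0\g=\g$ and
\[
K_r\g(\x)=\E\big[\Lambda(\hY(\Delta;\x))\Lambda(\hY(2\Delta;\x))\cdots\Lambda(\hY(r;\x))\,\g(\hY(r;\x))\big].
\]
By the Markov property, $(K_r)$ is a semigroup of positive operators. Since $\bxi=\bxi(\Delta)$ has a density, Lemma \ref{lem:routes}(i) gives
\[
|\nabla\hP_\Delta f(\x)|=\big|\E\big[J(\x+\bxi)^T\nabla f(\Pi(\x+\bxi))\big]\big|\le K_\Delta|\nabla f|(\x).
\]
By induction, $|\nabla\hP_rf|\le K_r|\nabla f|$. It therefore suffices to bound $K_r$. Lemma \ref{lem:routes}(ii) and Jensen's inequality give
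\begin{equation}\label{eq:Kbdd}
\|K_r\g\|_{(s)}\le\tfrac a2\|\g\|_{(s+r)}\qquad\text{for all }s,r\in\T .
\end{equation}

Choose $\tau\in\T\cap[T_0,2T_0]$ and let $\ell=2k_0\tau$, so that $n_0\ell\le T$. Let $S_\ell$ act on vector functions by $(S_\ell\g)_i=S^i_\ell g_i$. We apply Lemma \ref{lem:killed} $k_0$ times to each coordinate and add the squares. This gives $\|S_\ell\g\|_{(s)}\le2^{-k_0}\|\g\|_{(s+\ell)}$ for $s\ge t_\y$.

Now use Lemma \ref{lem:routes}(iii) with $n_0$ blocks of duration $\ell$, and take expectations:
\[
K_{n_0\ell}\,\g\le\Big(\sum_{p\ge n_0}U^p\Big)\hP_{n_0\ell}\,\g+\sum_{m=1}^{n_0}K_{(m-1)\ell}\,S_\ell\,K_{(n_0-m)\ell}\,\g .
\]
For $s\ge t_\y$, the bounds \eqref{eq:A} and \eqref{eq:Kbdd} and the choice of $n_0$ and $k_0$ yield
\begin{equation}\label{eq:Khalf}
\|K_{n_0\ell}\,\g\|_{(s)}\le\Big(\frac a2(1-\beta_0)^{n_0/2}+n_0\frac{a^2}{4}2^{-k_0}\Big)\|\g\|_{(s+n_0\ell)}\le\frac12\|\g\|_{(s+n_0\ell)} .
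\end{equation}

Finally, let $s\le t$ be arbitrary in $\T$, and let $s'$ be the first point of $\T$ with $s'\ge s\vee t_\y$. If $s'>t$, then $(t-s\vee t_\y)^+\le T$ and \eqref{eq:Kbdd} suffices. Otherwise, $[s',t]$ contains $j\ge(t-s\vee t_\y)/T-2$ consecutive intervals of length $n_0\ell$ with endpoints in $\T$. We use \eqref{eq:Khalf} on these intervals and \eqref{eq:Kbdd} on the two remaining pieces of $[s,t]$. The resulting factor is $(a^2/4)2^{-j}$, as required.
\end{proof}

\subsection{Technical Proofs of the Lemmas Behind Proposition \ref{prop:grad}}\label{sec:tech}

\begin{proof}[Proof of Lemma \ref{lem:det}]
All times in this proof belong to $\T\cap[0,t]$. Write $\hY(s)=\y+\bmu s+\bN(s)+R\hat\bL(s)$, where $\hat L_i$ increases only at times when $\hat Y_i=0$. Define
\[
\bV(s)=\hat\bL(s)-\boldsymbol\gamma s+R^{-1}(\y+\bN(t)).
\]
Then $R\bV(s)=\hY(s)+\bN(t)-\bN(s)$. Let $\mathbf r=\eta A\one$, so that $\mathbf r=\eta\one+U^T\mathbf r$ and $\mathbf r\le(\delta_0/2)\one\leq\boldsymbol\gamma$. Put
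\[
m_i=\max_{s}\big(|V_i(s)|-r_i(t-s)\big)^+ .
\]
We claim that $\mathbf m\le A\bXi$.

Since $\bV=Q^T\bV+R\bV$, the hypothesis gives
\begin{equation}\label{eq:V}
|\bV(s)-\hY(s)|\le U^T\mathbf m+\bXi+\mathbf r(t-s).
\end{equation}
As $\hY\ge0$, this shows that $V_i(s)\ge-(U^T\mathbf m+\bXi)_i-r_i(t-s)$. For an upper bound, suppose first that $\hat Y_i$ has a zero in $[0,s]$, and let $u$ be the last one. Then $\hat L_i(s)=\hat L_i(u)$. By \eqref{eq:V} at time $u$ and $r_i\le\gamma_i$,
\[
V_i(s)=V_i(u)-\gamma_i(s-u)\le(U^T\mathbf m+\bXi)_i+r_i(t-s).
\]
If there is no such zero, then $\hat L_i(s)=0$. Since $|\bV(0)|\le A(\bXi+\eta t\one)=A\bXi+\mathbf rt$, we get
\[
V_i(s)=V_i(0)-\gamma_is\le(A\bXi)_i+r_i(t-s).
\]
Thus $\mathbf m\le(U^T\mathbf m+\bXi)\vee A\bXi$. Because $A\bXi=\bXi+U^TA\bXi$, the vector $\mathbf q=(\mathbf m-A\bXi)^+$ satisfies $\mathbf q\le U^T\mathbf q$. Iterating gives $\mathbf q=0$, which proves the claim.

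It follows that $\hY(t)=R\bV(t)\le(I+U^T)A\bXi\le2A\bXi$. On $\mathcal H_i(t,\ell)$ we also have
\[
0=\hat L_i(t)-\hat L_i(t-\ell)=\gamma_i\ell+V_i(t)-V_i(t-\ell)\ge(\gamma_i-r_i)\ell-2m_i\ge\delta_0\ell/2-(2A\bXi)_i. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hardy}]
Fix $\epsilon>0$, let $F=G(\hY(t))^2+\epsilon$, and define, for real $s\in[0,t]$, the bounded continuous martingales
\[
M(s)=\E[F\mid\mathcal F_s]\ge\epsilon,\qquad \Gamma(s)=\E\big[\|\nabla G(\hY(t))\|^2\mid\mathcal F_s\big].
\]
The variable $F$ is a Lipschitz function of the Gaussian vectors $\bxi(\Delta),\dots,\bxi(t)$. Each $\z(u)=\hY(u-\Delta)+\bxi(u)$ has a density, so almost surely
\[
\nabla_{\bxi(u)}F=J(\z(u))^TJ(\z(u+\Delta))^T\cdots J(\z(t))^T\,(2G\nabla G)(\hY(t)).
\]
By Lemma \ref{lem:routes}, the norm of this vector is at most $a\,(|G|\,\|\nabla G\|)(\hY(t))$. The Clark--Ocone formula \cite[Proposition 1.3.14]{Nualart} gives $dM(s)=M(s)\,\mathbf h(s)^Td\bB(s)$, where
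\[
\mathbf h(s)=M(s)^{-1}\,\Sigma^{1/2}\,\E[\nabla_{\bxi(u)}F\mid\mathcal F_s],\qquad s\in(u-\Delta,u].
\]
The process $\mathbf h$ is bounded. Put $\mathbf v=\Sigma^{1/2}\mathbf h$. By the conditional Cauchy--Schwarz inequality and A3), almost surely, for almost every $s$,
\begin{equation}\label{eq:drift}
\|\mathbf v(s)\|_\infty^2\le\|\mathbf v(s)\|^2\le a^2b_0^2\,\frac{\E[G(\hY(t))^2\mid\mathcal F_s]\,\Gamma(s)}{M(s)^2}\le a^2b_0^2\,\frac{\Gamma(s)}{M(s)} .
\end{equation}

Define $d\tilde\Prob=(F/M(0))\,d\Prob$. By Girsanov's theorem, \eqref{eq:perturb} holds under $\tilde\Prob$ with this $\mathbf v$. Moreover, $\Gamma/M$ is a nonnegative $\tilde\Prob$-martingale, because $\Gamma$ is a $\Prob$-martingale. Doob's maximal inequality gives
\[
\tilde\Prob\Big(\sup_{s\le t}\frac{\Gamma(s)}{M(s)}>\frac{\eta^2}{16a^2b_0^2}\Big)\le\frac{16a^2b_0^2}{\eta^2}\,\frac{\Gamma(0)}{M(0)} .
\]
Outside this event, \eqref{eq:drift} shows that $\|\mathbf v(s)\|_\infty\le\eta/4$ for almost every $s\le t$. Lemma \ref{lem:det} then applies, and $\mathcal H_i(t,\ell)$ forces $(2A\bXi)_i\ge\delta_0\ell/2$. By \eqref{eq:Xi} and Markov's inequality, this has $\tilde\Prob$-probability at most $4b_0/(\eta^2\ell)\le1/8$. Therefore
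\[
\E[F;\,\mathcal H_i(t,\ell)]=M(0)\,\tilde\Prob(\mathcal H_i(t,\ell))\le\frac{M(0)}8+\frac{16a^2b_0^2}{\eta^2}\,\Gamma(0).
\]
Letting $\epsilon\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:killed}]
Let $G=\hP_\tau\varphi\in\mathcal C$. Then $0\leq S^i_{2\tau}\varphi=S^i_\tau S^i_\tau\varphi\le S^i_\tau G$. We apply Jensen's inequality, Lemma \ref{lem:hardy} and \eqref{eq:reverse}, in this order:
\begin{align*}
\|S^i_{2\tau}\varphi\|_{(s)}^2&\le\E\big[G(\hY(s+\tau))^2;\,\mathcal H_i(s+\tau,\tau)\big]\\
&\le\frac18\|G\|_{(s+\tau)}^2+\frac{16a^4b_0^3}{\eta^2\tau}\Big(\|\varphi\|_{(s+2\tau)}^2-\|G\|_{(s+\tau)}^2\Big).
\end{align*}
The difference in parentheses is nonnegative, and its coefficient is at most $1/8$ because $\tau\ge T_0$. Hence the right side is at most $\frac18\|\varphi\|_{(s+2\tau)}^2$.
\end{proof}

\section{Step 3: Concluding the Proof of Theorem \ref{thm:gap}}\label{sec:step3}

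\textbf{The Poincar\'e inequality at time $t$.} Let $f\in\mathcal C$ and $f_s=\hP_{t-s}f$. The process $f_s(\hY(s))$, $s\in\T\cap[0,t]$, is a martingale. Given $\mathcal F_{s-\Delta}$, its value at time $s$ is a Lipschitz function of $\bxi(s)$, whose gradient has norm at most $a\|\nabla f_s(\hY(s))\|$ by Lemma \ref{lem:routes}. We apply the Gaussian Poincar\'e inequality to each increment, and then Proposition \ref{prop:grad}:
\[
\Var f(\hY(t))\le a^2b_0\sum_{s\in\T\cap(0,t]}\Delta\,\|\nabla f_s\|_{(s)}^2
\le a^6b_0\,\|\nabla f\|_{(t)}^2\sum_{s\in\T\cap(0,t]}\Delta\,4^{-(t-s\vee t_\y)^+/T}.
\]
In the last sum, the terms with $s\le t_\y$ contribute at most $t\wedge t_\y$. The others contribute at most $\Delta/(1-4^{-\Delta/T})$, which tends to $T/\log4<T$ as $\Delta\to0$. This proves the second inequality in (i).

\medskip
\textbf{The stationary distribution.} Proposition \ref{prop:grad} with $s=0$ bounds $\|\nabla\hP_tf\|$ at any initial point. We integrate this bound along the segment from $\x$ to $\y$, let $\Delta\to0$, and approximate Lipschitz functions by smooth ones. For every bounded $1$-Lipschitz $f$, we obtain
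\begin{equation}\label{eq:contract}
|P_tf(\x)-P_tf(\y)|\le a^2\,2^{-(t-t_\x\vee t_\y)^+/T}\,\|\x-\y\| .
\end{equation}
The semigroup is Feller by \eqref{eq:lip}, and the laws of $\bY(t;0)$ are tight by \eqref{eq:moment}. Thus a stationary distribution $\pi$ exists. Integrating \eqref{eq:contract} against $\pi(d\x)$, with dominated convergence, shows that $\nu_t\Rightarrow\pi$ for every $\y$. Hence $\pi$ is unique. Taking $\y=0$ and $t\to\infty$ gives the first inequality in (i). Also, by \eqref{eq:moment},
\begin{equation}\label{eq:pitail}
\pi(x_i>r)\le3e^{-\eta r/(2ab_0)},\qquad r\geq0.
\end{equation}

\textbf{The spectral gap.} Let $u$ be bounded and Lipschitz on $\R^d_+$. Suppose that $\|\nabla u\|^2\le H$ Lebesgue-almost everywhere, where $H$ is bounded and continuous. Then
\begin{equation}\label{eq:lipPI}
\Var_\pi u\le a^6b_0T\,\pi H .
\end{equation}
To see this, extend $u$ to $\R^d$ as $u(\x^+)$ and apply (i) to $\int u(\cdot+\epsilon\z)k(\z)\,d\z$, where $k$ is a smooth probability density with compact support in the open orthant. Then use Jensen's inequality and let $\epsilon\to0$.

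For bounded $\varphi$, we apply \eqref{eq:lipPI} to $u=P_s\varphi$, with $H$ given by the version of \eqref{eq:reverse} for $P_s$. Since $\pi$ is stationary,
\[
\Var_\pi P_s\varphi\le\frac{a^8b_0^2T}{s}\big(\Var_\pi\varphi-\Var_\pi P_s\varphi\big),
\]
that is, $\Var_\pi P_s\varphi\le(1+2\lambda s)^{-1}\Var_\pi\varphi$. Iterate this $n$ times with $s=t/n$ and let $n\to\infty$. This proves (ii) for bounded functions, and hence on $L^2(\pi)$ by density. \qed

\section{Step 4: Concluding the Proof of Theorem \ref{thm:cutoff}}\label{sec:step4}

Fix $\y$, and omit it from $d_{TV}$ and $d_W$. By Theorem \ref{thm:gap}, there is a constant $C_1$ such that $\pi$ and all the laws $\nu_t$ satisfy the Poincar\'e inequality with constant $C_1^2w^2$. We use the following standard consequence \cite{BoL}, \cite[Section 4.4]{BGL}. If $\nu$ is one of these laws and $f$ is $L$-Lipschitz, then
\begin{equation}\label{eq:conc}
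\Var_\nu f\le C_1^2w^2L^2,\qquad \nu(|f-\nu f|\ge r)\le6\exp\Big(-\frac{r}{C_1wL}\Big).
\end{equation}
The next lemma compares the two distances. Part (ii) uses the interpolating measure of \cite{PS1}.

\begin{lemma}\label{lem:compare}
Let $t\ge0$ and $\varepsilon\in(0,1)$.
\begin{enumerate}
\item[(i)] If $d_{TV}(t)\le1-\varepsilon$, then $d_W(t)\le2C_1w\log(12/\varepsilon)$.
\item[(ii)] If $d_{TV}(t)\le\varepsilon$, then every Lipschitz $f$ satisfies
\[
|\nu_tf-\pi f|\le\sqrt{\varepsilon/(1-\varepsilon)}\,\Big(\sqrt{\Var_{\nu_t}f}+\sqrt{\Var_\pi f}\Big).
\]
\item[(iii)] If $d_W(t)\le\theta w$ for some $\theta\ge1$, then $d_{TV}(t+2s)\le7e^{-cs/w}$ for all $s\ge C\theta w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f$ be $1$-Lipschitz and $r>C_1w\log(12/\varepsilon)$. By \eqref{eq:conc}, the set $\{|f-\nu_tf|<r\}$ has $\nu_t$-measure greater than $1-\varepsilon/2$, and $\{|f-\pi f|<r\}$ has $\pi$-measure greater than $1-\varepsilon/2$. If they were disjoint, we would have $d_{TV}(t)>1-\varepsilon$. Hence $|\nu_tf-\pi f|\le2r$.

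(ii) Let $\nu^*$ be the measure $\nu_t\wedge\pi$, normalized to have mass one. With respect to either $\nu=\nu_t$ or $\nu=\pi$, its density is at most $1/(1-\varepsilon)$, and therefore has variance at most $\varepsilon/(1-\varepsilon)$. Cauchy--Schwarz bounds $|\nu^*f-\nu f|$ in both cases, and we add the two bounds.

(iii) Given a Borel set $E$, put $\varphi=|P_s1_E-\pi(E)|$ and $u=P_s\varphi$. Then
\[
|\nu_{t+2s}(E)-\pi(E)|\le\nu_tu,\qquad \pi u=\pi\varphi\le e^{-\lambda s},
\]
where the last bound is Theorem \ref{thm:gap}(ii). If $u$ vanishes somewhere, then $u\equiv0$ by \eqref{eq:harnack} and there is nothing to prove. Otherwise, let $f=\sqrt{2\log(1/u)}$. With $\rho=a\sqrt{b_0/s}\,\|\x-\x'\|$, inequality \eqref{eq:harnack} reads
\[
f(\x')^2\ge(1-1/q)f(\x)^2-(q-1)\rho^2 .
\]
When $f(\x)>\rho>0$, the choice $q=f(\x)/\rho$ gives $f(\x')\ge f(\x)-\rho$. This bound is trivial in the other cases. Hence $f$ is $L$-Lipschitz with $L=a\sqrt{b_0/s}$.

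We may assume that $\lambda s\ge2\log2$. By Markov's inequality, $u\le2e^{-\lambda s}$ with $\pi$-probability at least $1/2$, and so $\pi f\ge\sqrt{\lambda s}/2$. If also $s\ge4a\sqrt{b_0/\lambda}\,\theta w$, then
\[
\nu_tf\ge\pi f-L\theta w\ge\sqrt{\lambda s}/4 .
\]
By \eqref{eq:conc}, $\nu_t(f\le\sqrt{\lambda s}/8)\le6e^{-cs/w}$. On the complementary set, $u\le e^{-\lambda s/128}$. Since $w\ge1$, we conclude that $\nu_tu\le7e^{-cs/w}$.
\end{proof}

\textbf{The upper bound in (iii).} For a Borel set $E$, the function $P_11_E$ is $a\sqrt{b_0}$-Lipschitz by \eqref{eq:reverse}. Let $r=\|\y\|_\infty+(2ab_0/\eta)\log(12d)$. By \eqref{eq:pitail}, $\pi(\|\x\|_\infty>r)\le1/4$. For the remaining $\x\in\R^d_+$, we have $\|\x-\y\|\le r\sqrt d$ and $t_\x\vee t_\y\le4r/\eta$. Therefore \eqref{eq:contract} gives
\[
d_{TV}(t+1)\le\frac14+a^3\sqrt{b_0d}\;r\,2^{-(t-4r/\eta)^+/T}.
\]
The right side is at most $1/2$ for $t=C(1+\log d+\|\y\|_\infty)$.

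\medskip
\textbf{Parts (i) and (ii).} Let $t>\tmix(\y,1-\varepsilon)$. Lemma \ref{lem:compare}(i) gives $d_W(t)\le Cw\log(1/\varepsilon)$. Lemma \ref{lem:compare}(iii) then gives $d_{TV}(t+2s)\le\varepsilon$ for some $s\le Cw\log(1/\varepsilon)$. This proves (i).

Lemma \ref{lem:compare}(iii) with $\theta=1$ gives $\tmix(\y)\le t_W(\y)+Cw$. Conversely, by Lemma \ref{lem:compare}(ii) and \eqref{eq:conc}, there is a constant $\varepsilon_0\in(0,1/2)$ such that $d_{TV}(t)\le\varepsilon_0$ implies $d_W(t)\le w$. Using (i), we get $t_W(\y)\le\tmix(\y,\varepsilon_0)\le\tmix(\y)+Cw$. This proves (ii).

\medskip
\textbf{The lower bound in (iii).} Assume A4). We compare the Gaussian tails of $\nu_t$ with the exponential tails of $\pi$.

By \eqref{eq:lip}, $|\bY(t;\y)-\y|\le2A\bX^*(t)$. Here $\bX^*(t)\le b_1t\one+\bN^*(t)$, and $\Prob(N_j^*(t)>x)\le2e^{-x^2/(2b_0t)}$. Thus $\E\exp(N_j^*(t)^2/(4b_0t))\le3$. By Jensen's inequality, the same bound holds with $(2A\bN^*(t))_i/a$ in place of $N_j^*(t)$. Hence, with $c_1=1/(16a^2b_0)$,
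\begin{equation}\label{eq:gauss}
\Prob\big((2A\bX^*(t))_i\ge kt\big)\le3e^{-c_1k^2t}\qquad\text{for }k\ge2ab_1,\ t>0 .
\end{equation}

Fix $k_1\ge2ab_1$ with $3e^{-c_1k_1^2}\le1/2$, and let $r\ge1$. Start at any point of $\R^d_+$, and add the drift $(k_1+1)\mathbf e_i$ to the input on $[0,r]$. The negative part of the input is still at most $\bX^*(r)$. By \eqref{eq:lip} and \eqref{eq:gauss}, the $i$-th coordinate at time $r$ is then at least $(k_1+1)r-(2A\bX^*(r))_i\ge r$ with probability at least $1/2$. The likelihood ratio of this change of drift has second moment at most $e^{C_2r}$, where $C_2=(k_1+1)^2b_0$. By Cauchy--Schwarz, the same event has probability at least $e^{-C_2r}/4$ without the added drift. Averaging over a stationary initial state,
\begin{equation}\label{eq:pilower}
\pi(x_i\ge r)\ge\tfrac14e^{-C_2r},\qquad r\ge1 .
\end{equation}

Choose a constant $k\ge1\vee2ab_1$ so large that $c_1k^2-5C_2k\ge\log24$ and $\pi(x_i>k)\le1/8$ for all $i$. This is possible by \eqref{eq:pitail}. Let $t\ge1$ satisfy $d_{TV}(t)\le1/2$. If $y_i>3kt$ for some $i$, then the set $\{x_i>2kt\}$ has $\nu_t$-measure at least $7/8$ by \eqref{eq:gauss}, and $\pi$-measure at most $1/8$. This is impossible, so
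\begin{equation}\label{eq:ybound}
\|\y\|_\infty\le3kt .
\end{equation}

Now consider the $\sqrt d$-Lipschitz function $f(\x)=\sum_i\min\{1,(x_i-4kt)^+\}$. By \eqref{eq:gauss}, \eqref{eq:pilower} and \eqref{eq:ybound},
\[
\pi f-\nu_tf\ge d\Big(\tfrac14e^{-5C_2kt}-3e^{-c_1k^2t}\Big)\ge\tfrac d8\,e^{-5C_2kt}.
\]
On the other hand, $w^2\le Ct$ by \eqref{eq:ybound}, so Lemma \ref{lem:compare}(ii) and \eqref{eq:conc} give $|\pi f-\nu_tf|\le C\sqrt{td}$. Comparing the two bounds yields $\log d\le Ct$. Taking $t=\tmix(\y)+1$ here and in \eqref{eq:ybound} proves the lower bound.

Finally, (iii) shows that $w/\tmix(\y)\to0$ whenever $d+\|\y\|_\infty\to\infty$, and cutoff follows from (i). \qed

\begin{proof}[Proof of Corollary \ref{cor:mc}]
For the stationary process, Theorem \ref{thm:gap} bounds the covariance of $f$ at lag $s$ by $e^{-\lambda s}\Var_\pi f\le Ce^{-\lambda s}$. The time average therefore has variance at most $C/h$, and Chebyshev's inequality applies. By Theorem \ref{thm:cutoff}(i), starting from $\nu_t$ instead of $\pi$ changes any probability by at most $\varepsilon$.
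\end{proof}

\section{Conclusions and Final Remarks}\label{sec:conc}

Under A1) to A4), an RBM started from a bounded state has two distinct time scales. Its spectral relaxation time is bounded, while its mixing time has order $\log d$. The passage to stationarity takes place within a bounded time around the latter.

We have located the mixing time only up to a constant factor, or up to $O(w)$ in terms of $t_W(\y)$. The ratio $\tmix(\y)/\log d$ need not converge along an arbitrary sequence of networks, since the parameters may oscillate. It would be interesting to identify its limit, and the shape of $d_{TV}$ inside the window, for spatially homogeneous networks. We have made no attempt to optimize the powers of $a$ and $b_0$ in Theorem \ref{thm:gap}.

Assumption A1) enters in three ways. It bounds products of Jacobians in the Euclidean norm, it makes long routes negligible, and it gives the coordinatewise recurrence of Lemma \ref{lem:det}. Long tandem lines and the Atlas model do not satisfy A1) uniformly in $d$. For them Theorem \ref{thm:gap} gives only constants that grow polynomially in $d$ and in the inverse ellipticity and stability margins, and our estimates do not decide whether cutoff occurs.

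The proof of Lemma \ref{lem:hardy} uses only two properties of RBM: the derivative of the state with respect to the past noise is bounded, and recurrence survives small changes of drift. We expect it to be useful for other non-reversible diffusions whose stationary laws are unknown.

\end{document}
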